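\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation*}{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Homogeneous $\cA$-finite map-germs in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees of the $\cA$-finite homogeneous germs $(\C^n,0)\to(\C^p,0)$, in any dimensions and any corank, when the nonlinear coordinate functions have degree at least $4p-3$. There are exactly two obstructions. One concerns the residues of the degrees, and the other is Mather's nice range for the pair $(n-1,p-1)$. In particular, $\cA$-finite homogeneous germs $(\C^n,0)\to(\C^{n+1},0)$ of arbitrarily high multiplicity exist if and only if $n\leq 15$, and they are generalized reflection maps. We also show that the corank of an $\cA$-finite germ $(\C^n,0)\to(\C^{n+1},0)$ can jump in a topologically trivial family.
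\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about $\cA$-finite map-germs has been tested on quasi-homogeneous examples, whose invariants can often be read from weights and degrees. Such examples are scarce beyond corank one. Pe\~nafort Sanchis \cite{Pen} used reflection groups to produce $\cA$-finite homogeneous germs $(\C^n,0)\to(\C^p,0)$ of rank zero and arbitrarily high multiplicity (the least order of a coordinate function) for $p\geq 2n-1$. He proved that for $p<2n-1$ no reflection map of corank $\geq2$ is $\cA$-finite. With Mond's conjecture in mind, he asked for families of high corank and multiplicity in these obstructed dimensions, and suggested looking among linear projections of reflection maps.

Here is what is known. Monomial maps are of no help, since for $n<p<2n$ the $\cA$-finite ones are stable \cite{GR}. There are quasi-homogeneous examples $\C^3\to\C^4$ of corank two and three \cite{Alt,Sha,SS}. Rim\'anyi \cite{Rim} has shown that a generic homogeneous germ $\C^n\to\C^{n+1}$ of corank one and coprime degrees is $\cA$-finite, as a step in his proof of Mond's conjecture for $n=3$ and corank one. Farnik, Jelonek and Ruas \cite{FJR} found the degrees of the $\cA$-finite homogeneous germs $\C^3\to\C^3$. Grulha, Pissolato and Ruas \cite{GPR} gave a sufficient condition, with a partial converse, for $\C^4\to\C^4$.

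We give a single criterion for all dimensions and coranks. Its statement takes two definitions.

\begin{definition}
Let $d=(d_1,\dots,d_p)$ be a tuple of positive integers. For $m\geq2$ and $\chi\in\mathbb Z/m$, write $b_\chi(m)$ for the number of indices $j$ with $d_j\equiv\chi \pmod m$. We say that $d$ is \emph{balanced} for $(n,p)$ if, for every $m\geq 2$,
\[
b_0(m)\leq p-n\qquad\text{or}\qquad b_\chi(m)\geq b_0(m)-1\ \text{ for all }\chi\in\mathbb Z/m.
\]
\end{definition}

For example, pairwise coprime degrees are balanced.

\begin{definition}
A triple $(a,q,\rho)$ is \emph{nice} if the $(q+1)$-jets of the unstable germs $(\C^a,0)\to(\C^q,0)$ of rank $\geq\rho$ form a set of codimension $>a$ in the jet space.
\end{definition}

For $\rho\leq0$ this says that $(a,q)$ lies in Mather's nice dimensions \cite{MatherV,MatherVI}, and in that case $(a,q,\rho)$ is nice for every $\rho$. For $a\leq q$, the triple $(a,q,a-1)$ is always nice \cite{Morin}.

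\begin{thm}\label{thmMain}
Let $n,p\geq2$ and $0\leq l<\min(n,p)$. Let $d_1=\dots=d_l=1$ and $d_{l+1},\dots,d_p\geq 4p-3$. The following are equivalent:
\begin{enumerate}
\item Some homogeneous germ $(\C^n,0)\to(\C^p,0)$ of degrees $d$ is $\cA$-finite.
\item The generic homogeneous germ $(\C^n,0)\to(\C^p,0)$ of degrees $d$ is $\cA$-finite.
\item The tuple $d$ is balanced for $(n,p)$, and $(n-1,p-1,l-1)$ is nice.
\end{enumerate}
\end{thm}

The generic germ in the theorem has corank $n-l$. For $a\leq q$, Mather's nice dimensions are given by $a<6(q-a)+9$ if $q-a\leq3$, and by $a<6(q-a)+8$ if $q-a\geq4$. Taking large distinct primes as the nonlinear degrees, we obtain the families sought in \cite{Pen}, together with their exact range in rank zero.

\begin{cor}\label{corFamilies}
Let $2\leq n<p$. There are $\cA$-finite homogeneous germs $(\C^n,0)\to(\C^p,0)$ of arbitrarily high multiplicity if and only if
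\[
p-n\leq3\ \text{ and }\ n\leq 6(p-n)+9,\qquad\text{or}\qquad p-n\geq4\ \text{ and }\ n\leq 6(p-n)+8.
\]
In this range there are $\cA$-finite homogeneous germs of each corank $1,\dots,n$ whose nonlinear coordinate functions have arbitrarily high degrees.
\end{cor}

The same method bears on the topological meaning of the corank. L\^e's conjecture (see \cite{Pen}) predicts that a topological property of a germ $\C^2\to\C^3$, injectivity, bounds its corank. Ruas and Silva \cite{RS} found topologically trivial families of $\cA$-finite germs which are not Whitney equisingular. In higher dimensions, not even the corank is preserved.

\begin{thm}\label{thmCorank}
For $4\leq n\leq15$, there is a topologically trivial family of $\cA$-finite germs $f_t\colon(\C^n,0)\to(\C^{n+1},0)$ such that $f_0$ has corank $n$, while $f_t$ has corank $n-1$ for $t\neq0$.
\end{thm}

We do not settle the conjectures of L\^e or Mond. We also leave open the sufficiency of (3) when some degree lies between $2$ and $4p-4$, although the balance condition is shown to be necessary in all degrees.

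\subsection*{Outline of the work}
Section \ref{secPrelim} recalls the criteria for stability and $\cA$-finiteness. Section \ref{secObstr} contains the two obstructions, and Section \ref{secExist} shows that there are no others. Theorem \ref{thmCorank} is proved in Section \ref{secCorank}, and Section \ref{secFinal} returns to reflection maps. The dimension counts in jet spaces are left to Section \ref{secAux}.

The approach through generic forms, and the role of the points identified by roots of unity, are present in \cite{FJR,GPR}. The dimension counts go back to Mather's multitransversality \cite{MatherV}. The additional ingredient is Proposition \ref{propGeneric}, which says that \emph{every} sufficiently large coordinate subspace of the target unfolds the relevant fibres versally. This lets us treat the symmetric fibres one character at a time, without listing their singularities.

\begin{notation*}
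A map $f\colon\C^n\to\C^p$ is \emph{homogeneous of degrees} $d$ if each $f_j$ is a form of degree $d_j$. Thus $f(tx)=t\cdot f(x)$, where $t\cdot y=(t^{d_1}y_1,\dots,t^{d_p}y_p)$. We write $\Sigma$ for the set where $df$ is not surjective, which is all of $\C^n$ if $n<p$. The group of $m$th roots of unity is $\mu_m$, and \emph{generic} means outside a proper algebraic subset.
\end{notation*}

\section{Preliminaries on stability}\label{secPrelim}

For a germ $g\colon(\C^a,x)\to(\C^q,y)$, let $(\cO,\m)$ be the local ring of the source, and set
\[
T(g,x)=\cO^q/\big(dg\cdot\cO^a+(g_1-y_1,\dots,g_q-y_q)\,\cO^q\big),\qquad \tau(g,x)=\dim_\C T(g,x).
\]
We have $T/\m T=\coker dg_x$. Hence $\tau\geq q-a$, and $\tau=0$ exactly for submersions. For a finite subset $F$ of a fibre, set $T(g,F)=\bigoplus_{x\in F}T(g,x)$. The standard basis $e_1,\dots,e_q$ of $\C^q$ gives elements of $T(g,F)$, denoted in the same way. We use the following two classical results (see \cite{Wall,MN}).

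\begin{thm}[Mather]\label{thmMather}
The multi-germ of $g$ at $F$ is stable if and only if $e_1,\dots,e_q$ span $T(g,F)$ over $\C$.
\end{thm}

\begin{thm}[Mather--Gaffney]\label{thmMG}
A polynomial map $f$, quasi-homogeneous with positive weights and degrees, is $\cA$-finite at the origin if and only if $\Sigma\cap f^{-1}(0)\subseteq\{0\}$ and, for every $y\neq0$, the multi-germ of $f$ at the finite set $\Sigma\cap f^{-1}(y)$ is stable.
\end{thm}

Let $J^k$ be the space of $k$-jets of germs $(\C^a,0)\to(\C^q,0)$. The quotient $T/\m^kT$ depends only on the $k$-jet of $g$. By Nakayama's lemma,
\begin{equation}\label{eqNak}
\dim T/\m^kT<k\quad\Longrightarrow\quad \m^kT=0 .
\end{equation}
Consequently, stability can be tested on $T/\m^{q+1}T$, and the unstable jets form a closed algebraic subset of $J^{q+1}$.

The next lemma takes care of linear coordinate functions. For $0\leq\rho\leq\min(a,q)$, let $J^\circ\subseteq J^k$ be the open set of jets whose first $\rho$ components have independent differentials. Let $J'\subseteq J^\circ$ be the affine space of jets whose first $\rho$ components are the first $\rho$ coordinates.

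\begin{lem}\label{lemLinear}
If a constructible set $B\subseteq J^k$ is invariant under changes of coordinates in the source, then the codimension of $B\cap J'$ in $J'$ equals that of $B\cap J^\circ$ in $J^k$. The same holds in products of jet spaces.
\begin{proof}
Let $\mathcal R$ be the group of $k$-jets of coordinate changes, and consider the map $\mathcal R\times J'\to J^\circ$, $(\phi,g)\mapsto g\circ\phi$. Its fibre over $h$ is identified with the set of $\phi$ whose first $\rho$ components are those of $h$. So the fibres are nonempty and of constant dimension. The preimage of $B\cap J^\circ$ is $\mathcal R\times(B\cap J')$.
\end{proof}
\end{lem}

\subsection*{Slices and symmetric fibres}
Let $f$ be homogeneous. By Euler's formula, the hypersurface $S=\{f_j=1\}$ is smooth and transverse to the lines through the origin. The \emph{slice} of $f$ along $S$ is the map $g\colon S\to\C^{p-1}$ formed by the remaining coordinate functions.

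\begin{lem}\label{lemSlice}
At any finite subset $F\subseteq S$ of a fibre of $f$, the multi-germ of $f$ is $\cA$-equivalent to $\mathrm{id}_\C\times g$. In particular $T(f,F)\cong T(g,F)$, and $f$ is stable at $F$ if and only if $g$ is.
\begin{proof}
Say $j=1$. Near $t=1$, the maps $(t,x)\mapsto tx$ and $(t,v)\mapsto t\cdot(1,v)$ are local biholomorphisms $\C\times S\to\C^n$ and $\C\times\C^{p-1}\to\C^p$. They satisfy $f(tx)=t\cdot(1,g(x))$.
\end{proof}
\end{lem}

\begin{lem}\label{lemChar}
Let $M=\bigoplus_{\zeta\in\mu_m}\zeta M_1$ be a representation of $\mu_m$, and let $E\to M$ be an equivariant linear map. This map is onto if and only if, for each of the $m$ characters $\chi$, the composite $E_\chi\to M\to M_1$ is onto. Here $E_\chi$ is the eigenspace of $\chi$.
\begin{proof}
An eigenvector in $M$ is determined by its component in $M_1$, and this component is arbitrary. So each eigenspace of $M$ projects isomorphically onto $M_1$.
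\end{proof}
\end{lem}

\begin{lem}\label{lemInterp}
Let $x_1,\dots,x_s\in S$ lie on distinct lines through the origin. If $d\geq\sum_i(k_i+1)-1$, then the forms of degree $d$ map onto $\bigoplus_i\cO_{S,x_i}/\m^{k_i+1}$.
\begin{proof}
Take a linear form $\lambda$ vanishing at none of the points. The map $x\mapsto x/\lambda(x)$ identifies the germs $(S,x_i)$ with germs of the affine space $\{\lambda=1\}$ at distinct points. Up to the unit $\lambda^d$, the forms of degree $d$ become the polynomials of degree $\leq d$. Fix $i$. For each $j\neq i$, take an affine function $\lambda_j$ vanishing at the $j$th point and not at the $i$th. The products of $\prod_{j\neq i}\lambda_j^{k_j+1}$ with the polynomials of degree $\leq k_i$ fill the $i$th summand and vanish in the others.
\end{proof}
\end{lem}

\section{Obstructions to $\cA$-finiteness}\label{secObstr}

Both obstructions come from loci of instability which contain the origin and have too small a codimension to be confined to it.

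\begin{prop}\label{propBalanced}
The degrees of any $\cA$-finite homogeneous germ $f\colon(\C^n,0)\to(\C^p,0)$ are balanced for $(n,p)$.
\begin{proof}
Suppose that $b_0>p-n$ and $b_\chi\leq b_0-2$, for some $m\geq2$ and some $\chi$. Then $\chi\neq0$ and $b_0\geq2$. Let $D$ be the set where the $p-b_\chi$ differentials $df_j$ with $d_j\not\equiv\chi$ are linearly dependent. It contains the origin, where $df_j$ vanishes whenever $m$ divides $d_j$. Being determinantal, $D$ has codimension at most $\max(0,\,n-p+b_\chi+1)$. Cutting $D$ with the $p-b_0$ equations $f_j=0$, $m\nmid d_j$, leaves a cone of dimension at least
\[
\min(n-p+b_0,\ b_0-b_\chi-1)\geq1 .
\]
Let $x\neq0$ be a point of this cone. Then $x\in\Sigma$, and the $m$ points of $\mu_mx$ have the same image. By Theorem \ref{thmMG}, this image is not zero and $f$ is stable at $\mu_mx$. Hence the equivariant map
\[
\C^p\to\bigoplus_{\zeta\in\mu_m}\coker df_{\zeta x}
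\]
is onto. By Lemma \ref{lemChar}, the vectors $e_j$ with $d_j\equiv\chi$ span $\coker df_x$. This says that the differentials $df_j$ with $d_j\not\equiv\chi$ are independent at $x$, contradicting $x\in D$.
\end{proof}
\end{prop}

The proof of the second obstruction is an elementary case of the positivity principle of Fulton and Lazarsfeld \cite{FL} for cones in ample bundles.

\begin{prop}\label{propNice}
Let $n,p\geq2$ and $l<\min(n,p)$. If there is an $\cA$-finite homogeneous germ $f$ with $d_1=\dots=d_l=1$ and $d_{l+1},\dots,d_p>p$, then $(n-1,p-1,l-1)$ is nice.
\begin{proof}
If the linear coordinate functions are dependent, a linear change in the target makes some of them zero, and we regard these as forms of degree $p+1$. This lowers $l$ and strengthens the conclusion. So we may assume $f_j=x_j$ for $j\leq l$.

Let $P$ be the sum of $p-l$ copies of the space of symmetric $p$-linear forms on $\C^n$. For a homogeneous map $H=(x_1,\dots,x_l,H_{l+1},\dots,H_p)$ of degrees $d$, let $D^pH(x)\in P$ collect the $p$th derivatives of $H_{l+1},\dots,H_p$ at $x$. By Euler's formula, the whole $p$-jet of $H$ at $x$ is a polynomial function of $(x,D^pH(x))$. For $x\neq0$, every element of $P$ is of the form $D^pH(x)$. Indeed, by Lemma \ref{lemInterp}, vanishing to order $p+1$ at $x$ imposes $\binom{n-1+p}{p}$ independent conditions on each $H_j$, and this is the dimension of a summand of $P$.

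Let $\Omega\subseteq(\C^n\setminus0)\times P$ be the open set where $H(x)\neq0$, and let $Z\subseteq\Omega$ be the set where $H$ is unstable at $x$. By Lemma \ref{lemSlice} and \eqref{eqNak}, instability here means that the $e_j$ fail to span $T(H,x)/\m^pT(H,x)$. So $Z$ is well defined and Zariski closed in $\Omega$.

Suppose that the triple is not nice. We claim that $Z$ has codimension at most $n-1$. Set $\rho=\max(l-1,0)$. Fix $x$ and, if $l=0$, also $D^pH_1(x)$, in such a way that $H_1(x)\neq0$. As the remaining data vary, the $p$-jet of the slice along the level set of $H_1$ depends on them by an affine map onto $J'$, by Lemma \ref{lemInterp}. Each irreducible component of the set of unstable jets of rank $\geq\rho$ is invariant under $GL_{p-1}(\C)$, and therefore meets $J^\circ$. By Lemma \ref{lemLinear}, the unstable jets have codimension at most $n-1$ in $J'$. The claim follows.

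Let $Z_0$ be the closure in $\C^n\times P$ of a component of $Z$ of codimension at most $n-1$. Moving $x$ to $tx$, with $H$ fixed, defines an action of $\C^*$ on $\C^n\times P$ with the positive weights $1$ and $d_j-p$. This action preserves $Z_0$, so $Z_0$ contains the origin. So does the graph of $D^pf$, which has dimension $n$. The two therefore meet in positive dimension, hence at a point with $x\neq0$.

The differential is not surjective at the points of $Z$, and this persists on the closure, so $x\in\Sigma$. By Theorem \ref{thmMG}, we have $f(x)\neq0$. The point thus lies in $Z_0\cap\Omega\subseteq Z$, and $f$ is unstable at $x$. This contradicts Theorem \ref{thmMG}.
\end{proof}
\end{prop}

\section{$\cA$-finite homogeneous germs}\label{secExist}

The existence part rests on the following statement, proved in Section \ref{secAux}. For $I\subseteq\{1,\dots,q\}$, we write $\C^I\subseteq\C^q$ for the span of the $e_j$ with $j\in I$.

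\begin{prop}\label{propGeneric}
Let $(a,q,\rho)$ be nice, with $0\leq\rho\leq\min(a,q)$. Let $S$ be a smooth algebraic variety of pure dimension $a$, with an algebraic submersion $u\colon S\to\C^\rho$ and a morphism $\pi$ to some variety. Let $\Gamma_{\rho+1},\dots,\Gamma_q$ be finite-dimensional spaces of regular functions on $S$. Assume that each of them maps onto $\bigoplus_i\cO_{S,x_i}/\m^{k_i+1}$ whenever the $\pi(x_i)$ are distinct and $\sum_i(k_i+1)\leq4q+2$.

Then, for generic $\gamma\in\Gamma=\prod_j\Gamma_j$, the map $g=(u,\gamma)\colon S\to\C^q$ has the following property:
\begin{enumerate}
\item[$(*)$] If $|I_0|\leq|I|$, $y\in\C^{I_0}$, and $F\subseteq g^{-1}(y)$ is a finite set on which $\pi$ is injective, then $\C^I\to T(g,F)$ is onto.
\end{enumerate}
\end{prop}

It is enough to test $(*)$ on sets of at most $q+1$ points and, by \eqref{eqNak}, modulo $\m^{q+1}$. Thus $(*)$ is a constructible condition in any algebraic family of maps.

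\begin{proof}[Proof of Theorem \ref{thmMain}]
Clearly (2) implies (1). Since $4p-3>p$, Propositions \ref{propBalanced} and \ref{propNice} show that (1) implies (3). Now assume (3). We may take $f_j=x_j$ for $j\leq l$. By Bertini's theorem, a generic $f$ satisfies $\Sigma\cap f^{-1}(0)\subseteq\{0\}$.

For each index $j$, let $u$ consist of the linear coordinate functions other than $f_j$. Let $S_j$ be the open subset of $\{f_j=1\}$ where $u$ is a submersion, and let $\pi\colon S_j\to{\bf P}^{n-1}$ be the projection. We apply Proposition \ref{propGeneric} with $a=n-1$, $q=p-1$, and $\rho$ equal to $l-1$ or $l$. The spaces $\Gamma_i$ are the forms of degree $d_i$, for $i>l$ and $i\neq j$. They satisfy the hypothesis by Lemma \ref{lemInterp}, because $d_i\geq4q+1$. So, for every $f_j\neq0$, a generic choice of the other forms makes the slice along $S_j$ satisfy $(*)$. By constructibility, all $p$ slices of a generic $f$ satisfy $(*)$.

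It remains to show that such an $f$ is stable over every $y\neq0$. Choose $j$ with $y_j\neq0$, taking $j\leq l$ if possible. By homogeneity we may assume $y_j=1$. Then $f^{-1}(y)\subseteq S_j$. This is clear if $j\leq l$. If $j>l$, then $u$ vanishes on the fibre, so at its points the Euler vector lies in $\ker du$ and is transverse to $\{f_j=1\}$.

Let $g$ be the slice along $S_j$, and let $y'$ be $y$ without its $j$th entry. The stabilizer of $y$ in $\C^*$ is $\mu_m$, where $m=\gcd\{d_i\mid y_i\neq0\}$. For $\chi\in\mathbb Z/m$, set
\[
I_\chi=\{i\neq j\mid d_i\equiv\chi\pmod m\}.
\]
Then $y'\in\C^{I_0}$. If $m\geq2$, then $|I_0|=b_0(m)-1$, and $|I_\chi|=b_\chi(m)$ for $\chi\neq0$. Since $d$ is balanced, one of the following two cases occurs.

Suppose first that $|I_0|<p-n$. At any point of the fibre we would have $\tau\geq p-n>|I_0|$, against $(*)$ with $I=I_0$. So the fibre is empty.

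Suppose now that $|I_\chi|\geq|I_0|$ for all $\chi$, which includes the case $m=1$. The group $\mu_m$ acts freely on the finite set $\Sigma\cap f^{-1}(y)$. Let $F$ be a set of representatives of its orbits. Two proportional points of the fibre differ by an element of $\mu_m$, so $\pi$ is injective on $F$. By $(*)$, each $\C^{I_\chi}$ maps onto $T(g,F)$. The map $g$ is $\mu_m$-equivariant, and the $\C^{I_\chi}$ are the eigenspaces of its target. By Lemma \ref{lemChar}, $\C^{p-1}$ maps onto $T(g,\mu_mF)$. Thus $g$ is stable over $y'$, and $f$ is stable over $y$ by Lemma \ref{lemSlice}.

Theorem \ref{thmMG} now gives (2).
\end{proof}

\begin{ex}
Take $d=(17,19,21,33)$. The only $m\geq2$ dividing two of these degrees is $3$, and the residues modulo $3$ are $2,1,0,0$. So $d$ is balanced, and the generic germs $\C^3\to\C^4$ and $\C^4\to\C^4$ of these degrees are $\cA$-finite. In particular, the condition $\gcd(d_i,d_j)\leq2$ of \cite{GPR} is not necessary. On the other hand, no homogeneous germ $\C^n\to\C^4$ of degrees $(17,23,21,33)$ is $\cA$-finite for $n\geq3$, because the residue $1$ is missing.
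\end{ex}

\section{Corank and topological triviality}\label{secCorank}

We use Damon's theorem \cite{Damon}: if a quasi-homogeneous germ is $\cA$-finite, then any polynomial unfolding which adds to each coordinate function terms of the same or higher weighted degree is topologically trivial.

\begin{proof}[Proof of Theorem \ref{thmCorank}]
Take coordinates $x\in\C^{n-1}$ of weight $1$ and $z\in\C$ of weight $2$. Let $A=\{x=0\}$ be the $z$-axis, and set $p=n+1$. Choose distinct primes $\alpha,\beta,\delta_1,\dots,\delta_{n-2}>8p$, and define
\[
f_t=(Q(x)+tz,\ G_1,\ G_2,\ H_1,\dots,H_{n-2}).
\]
Here $Q$ is a nondegenerate quadratic form, and $G_1,G_2,H_i$ are generic quasi-homogeneous polynomials of degrees $2\alpha,2\beta,\delta_i$. The coranks are as stated, and all the $f_t$ have the same weights and degrees. By Damon's theorem and the openness of $\cA$-finiteness, it suffices to prove that $f=f_0$ is $\cA$-finite.

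The linear systems involved have no base points off $A$, and $G_1$ does not vanish on $A\setminus0$. Hence $f^{-1}(0)=\{0\}$.

\emph{Fibres not meeting $A$.} The weighted action of $\C^*$ is free off $A$, and we repeat the proof of Theorem \ref{thmMain} with orbits in place of lines. Lemma \ref{lemSlice} is unchanged. Lemma \ref{lemInterp} holds off $A$ with the bound on $d$ doubled, using the chart $(x/\lambda(x),\,z/\lambda(x)^2)$. The fixed function $Q$ plays the role of a linear coordinate function. If $y_1\neq0$, we slice along $Q=1$. If $y_1=0$, we slice along another coordinate function and take $u=Q$. This is a submersion at the points of the fibre, since there $dQ\neq0$ and the weighted Euler vector lies in its kernel.

The pair $(n-1,n)$ is nice because $n\leq15$. The degrees are balanced: we have $b_0(m)\leq1$ for $m>2$, whereas $b_0(2)=3$ and $b_1(2)=n-2\geq2$. So $f$ is stable along all these fibres.

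\emph{Fibres meeting $A\setminus0$.} On $A$ the map is $z\mapsto(0,c_1z^\alpha,c_2z^\beta,0,\dots,0)$ with $c_1c_2\neq0$, which is injective. Any other preimage of $f(A)$ satisfies $Q=H_1=\dots=H_{n-2}=0$, and off $A$ these equations define finitely many orbits. Adding a multiple of $\lambda(x)^{2\alpha}$ to $G_1$, for a general linear form $\lambda$, changes its values on these orbits and leaves $f(A)$ fixed. So, generically, none of them is mapped into $f(A)$. It only remains to examine the monogerm at $(0,1)$.

At this point $df$ has rank $n-1$. Its kernel is spanned by a vector $v\in\C^{n-1}$, the common kernel of the linear parts of the $H_i(x,1)$, and generically $Q(v)\neq0$. Its cokernel has coordinates $y_1$ and $y_3-\kappa y_2$, where $\kappa=\beta c_2/\alpha c_1$. The intrinsic second derivative sends $\xi\in\C^{n-1}$ to
\[
\big(d^2Q(v,\xi),\ d^2(G_2-\kappa G_1)(v,\xi)\big)\in\coker df.
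\]
It does not vanish at $\xi=v$. It is also onto, since the coefficient of $z^{\beta-1}$ in $G_2$ is a generic quadratic form in $x$. These two conditions characterize the trivial unfoldings of the cross-cap \cite{Morin}, which are stable. By Theorem \ref{thmMG}, $f$ is $\cA$-finite.
\end{proof}

\section{Final remarks}\label{secFinal}

\subsection*{Generalized reflection maps}
In \cite{Pen} this name is given to composites $L\circ\omega\circ h$ of an embedding, the orbit map of a reflection group and a submersion. The generic germs of Theorem \ref{thmMain} are of this kind. To see it, write each nonlinear $f_j$ as a sum of $d_j$th powers of linear forms spanning $(\C^n)^*$. Let $h$ list all these linear forms, together with $f_1,\dots,f_l$. Let $\omega$ raise each entry to its power, so that $\omega$ is the orbit map of a product of cyclic groups. Finally, let $L$ add the entries of each block. Thus a linear projection extends the range of high multiplicity examples from $p\geq2n-1$ to the range of Corollary \ref{corFamilies}.

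\subsection*{Mond's conjecture}
By \cite{FNP}, Mond's conjecture for germs $\C^n\to\C^{n+1}$ of corank at most $k$, in the nice dimensions, follows from its validity on a sequence of $\cA$-finite germs having $k+1$ coordinate functions of unbounded order. Corollary \ref{corFamilies} supplies homogeneous sequences of this type for all $k\leq n\leq14$. The case $k=1$ is due to Rim\'anyi \cite[Theorem D]{Rim}.

\section{Auxiliary results}\label{secAux}

Here we prove Proposition \ref{propGeneric}. For $k>\tau\geq1$, let $W_\tau\subseteq J^k$ be the set of jets with $\dim T=\tau$. By \eqref{eqNak}, this set is well defined and constructible. A jet in it determines $T$ and the elements $e_j\in T$, so the codimensions below do not depend on $k$.

The group $GL_q(\cO/\m^{k+1})$ acts on $J^k$ by $g\mapsto Mg$, preserving the rank. The components of $g$ and of $Mg$ generate the same ideal, and $d(Mg)\equiv M\,dg$ modulo this ideal. Therefore $M^{-1}$ induces an isomorphism of modules $T(Mg)\to T(g)$, which takes $e_j$ to the class of the $j$th column of $M^{-1}$. On a product of jet spaces we let the product $\cC$ of these groups act.

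\begin{lem}\label{lemSpan}
Let $W\subseteq W_{\tau_1}\times\dots\times W_{\tau_s}$ be nonempty, constructible and $\cC$-invariant, and set $\tau=\sum\tau_i$. Let $W^I\subseteq W$ be the set where $\C^I\to\bigoplus_iT(g_i)$ is not onto. Then
\[
\dim W^I\leq\dim W-(|I|-\tau+1).
\]
Equality holds if $s=1$, $\tau\leq|I|=q$ and $\m T\neq0$ on $W$.
\begin{proof}
We may assume $\tau\leq|I|$. The set $Z=\{(M,g)\in\cC\times W\mid Mg\in W^I\}$ is isomorphic to $\cC\times W^I$. Fix $g\in W$ and write $T=\bigoplus_iT(g_i)$. Taking the classes of the columns indexed by $I$ is a surjective linear map from tuples of matrices to $T^I$. The elements of $T^I$ which do not span $T$ form an irreducible determinantal variety of codimension $|I|-\tau+1$. Hence the fibre of $Z$ over $g$ is either empty or of this codimension in $\cC$. The inequality follows.

In the last case of the statement, all fibres are nonempty. Indeed, since $\m T\neq0$, there is a hyperplane $T'\subset T$ with $T'+\m T=T$. Adding elements of $\m\cO^q$ to the columns of the identity, we get an invertible matrix all of whose columns have their class in $T'$.
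\end{proof}
\end{lem}

\begin{lem}\label{lemCodim}
If $(a,q,\rho)$ is nice and $1\leq\tau\leq q$, then the jets of rank $\geq\rho$ in $W_\tau$ form a set of codimension at least $\tau+a-q$ in the jet space.
\begin{proof}
Let $W$ be the part of this set where $\m T\neq0$. If it is nonempty, then by Lemma \ref{lemSpan} its unstable jets have codimension $\codim W+q-\tau+1$ in the jet space. This number exceeds $a$, which gives the bound for $W$. Where $\m T=0$, we have $T=\coker dg$ and the rank is $q-\tau$. The jets of this rank, if there are any, have codimension $\tau(\tau+a-q)\geq\tau+a-q$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Proposition \ref{propGeneric}]
All the incidence sets below are constructible, so we may compute their dimensions in local coordinates on $S$ which extend $u$. Fix points $x_1,\dots,x_s$ with distinct images under $\pi$, and orders with $\sum(k_i+1)\leq4q+2$. By hypothesis, the values $\gamma(x_i)$ and the centred $k_i$-jets of $g$ at the $x_i$ define a surjective affine map
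\begin{equation}\label{eqEval}
\Gamma\to\prod_{i=1}^s\big(\C^{q-\rho}\times J'_i\big),
\end{equation}
where $J'_i\subseteq J^{k_i}$ is the space $J'$ of Lemma \ref{lemLinear}.

First take $s=1$ and $k_1=q+1$. By Lemma \ref{lemLinear}, the unstable jets have codimension $>a$ in $J'_1$. So the pairs $(\gamma,x)$ with $g$ unstable at $x$ form a set of dimension $<\dim\Gamma$. In particular, a generic $g$ has $\tau(g,x)\leq q$ for all $x\in S$.

Suppose that such a $g$ violates $(*)$ for some $I_0$, $I$, $y$ and $F=\{x_1,\dots,x_s\}$, with $F$ minimal. Then the numbers $\tau_i=\tau(g,x_i)$ lie between $1$ and $q$. Moreover $\tau_1+\dots+\tau_{s-1}\leq|I|\leq q$, by minimality. Thus $s\leq q+1$ and $\tau=\sum\tau_i\leq2q$, and the orders $k_i=\tau_i+1$ satisfy
\[
\sum(k_i+1)=\tau+2s\leq4q+2.
\]
There are finitely many possibilities for $I_0,I,s,\tau_1,\dots,\tau_s$, so it suffices to exclude each of them for generic $\gamma$.

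Let $W\subseteq\prod W_{\tau_i}$ be the set where all ranks are $\geq\rho$. By Lemmas \ref{lemSpan} and \ref{lemCodim},
\[
\codim W^I\geq\big(\tau+s(a-q)\big)+\big(|I|-\tau+1\big)=s(a-q)+|I|+1.
\]
By Lemma \ref{lemLinear}, the same bound holds for the intersection of $W^I$ with $\prod J'_i$.

Since $u$ is a submersion, the tuples $(y,x_1,\dots,x_s)$ with $y\in\C^{I_0}$ and $u(x_i)=(y_1,\dots,y_\rho)$ form a set of dimension at most $|I_0|+s(a-\rho)$. Fix one of them, with the $\pi(x_i)$ distinct. By \eqref{eqEval}, the $\gamma$ for which $g(x_i)=y$ for all $i$, and whose multi-jet lies in $W^I$, have codimension at least $s(q-\rho)+s(a-q)+|I|+1$ in $\Gamma$. Therefore the violating tuples $(\gamma,y,x_1,\dots,x_s)$ form a set of dimension at most
\[
\dim\Gamma+|I_0|-|I|-1<\dim\Gamma,
\]
and its projection misses the generic $\gamma$.
\end{proof}

\end{document}
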